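\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\title[The density of the $\Lambda$-Fleming--Viot process]{Poisson representations for the $\Lambda$-Fleming--Viot process with stable mutation: existence, integrability and continuity of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the state at a fixed time of the $\Lambda$-Fleming--Viot process on $\R^d$ with Brownian or isotropic stable mutation. Our method extends the Poisson representation obtained by V\'echambre for the block masses of the $\Lambda$-coalescent with dust. We keep only the reproduction events above a threshold that shrinks near the observation time, and the representation then holds for every $\Lambda$, up to a martingale remainder. We first deduce an integral test that decides whether the state is absolutely continuous or singular. We then give necessary and sufficient conditions for the density to be continuous and, for all but one exponent $q$, to belong to $L^q$. No regularity is assumed on $\Lambda$. With Brownian mutation, there is always a continuous density on the line, and there is one in the plane if and only if the coalescent has dust.
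\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite measure on $[0,1)$ and let $\alpha\in(0,2]$. The $\Lambda$-Fleming--Viot process with $\alpha$-stable mutation is a Markov process $(\rho_t)_{t\geq0}$ on the probability measures on $\R^d$. It describes the types, or the positions, in an infinite population of constant size. Individuals move according to the generator $\Delta_\alpha:=-(-\Delta)^{\alpha/2}$. At rate $\nu(dr):=r^{-2}\Lambda(dr)$, $r\in(0,1)$, a parent $x$ is sampled from the current state $\rho$, which is replaced by $(1-r)\rho+r\delta_x$. An atom of $\Lambda$ at $0$ adds Wright--Fisher resampling. On smooth functions $F(\rho)=g(\rho(\phi_1),\dots,\rho(\phi_n))$ the generator is
\begin{align}
\mathcal{L}F(\rho)={}&\sum_i\partial_ig\;\rho(\Delta_\alpha\phi_i)+\frac{\Lambda(\{0\})}{2}\sum_{i,j}\partial_{ij}g\;\mathrm{Cov}_\rho(\phi_i,\phi_j)\nonumber\\
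&+\int_{(0,1)}\nu(dr)\int_{\R^d}\big[F((1-r)\rho+r\delta_x)-F(\rho)\big]\rho(dx).\label{generator}
\end{align}

The case $\Lambda=\delta_0$ is the process of Fleming and Viot \cite{FV}. The general case goes back to \cite{DK} and, without mutation, to \cite{BLG}. Its genealogy is the $\Lambda$-coalescent of \cite{Pitman,Sagitov}. This coalescent has \textit{dust}, meaning that its singletons have positive total mass, exactly when
\begin{align}
\int_{[0,1)}r^{-1}\Lambda(dr)<\infty.\label{dust}
\end{align}

Reproduction concentrates mass and mutation spreads it. A basic problem is to determine the outcome: does $\rho_t$ have a density, and how regular is it? For $\Lambda=\delta_0$ and Brownian mutation the answer is classical. There is a continuous density when $d=1$ and the state is singular when $d\geq2$, see \cite{DH,KS,Etheridge}. For other measures $\Lambda$, the results known to us concern the support. It is unbounded if the coalescent stays infinite \cite{BB}, and it propagates instantaneously under jump mutation \cite{HZ}. For a class of coalescents that come down from infinity, \cite{LZ1,LZ2} prove that it is compact and bound its dimension, which gives singularity when $d$ is large. To our knowledge, no necessary and sufficient condition on $\Lambda$ was known, either for the existence or for the continuity of a density. We give both, for all $\Lambda$, $d$ and $\alpha$.

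Our starting point is the work of V\'echambre \cite{V}. Under \eqref{dust}, he writes the block masses of the coalescent as sums over the atoms of the underlying Poisson measure. An atom of size $r$ contributes $re^{-S}$, where $S$ is a subordinator and $e^{-S}$ is the mass of the dust available at that time \cite[Thm.~2.8]{V}. He then studies these masses by stochastic calculus, applying a pseudo-generator formula to concave and convex functions \cite[Thm.~1.2]{V}. We follow the same two steps. With mutation, the contribution of an atom becomes a heat kernel centered at the parent. Without dust, $S$ is infinite. We repair this by building $S$ only from the atoms that exceed a threshold, which depends on the time left until the observation.

The criteria can be read from this representation. An event of size $r$ that occurs $\theta$ units of time before $t$ leaves a bump of width $\theta^{1/\alpha}$ and height of order $r\theta^{-d/\alpha}$. The number of bumps higher than a given level is governed by $\int r^{\alpha/d}\nu(dr)$, and this integral decides continuity. An event affects a given lineage with probability $r$. The number of high bumps that contain an ancestor of a sampled individual is therefore governed by $\int r^{1+\alpha/d}\nu(dr)$, and for $d>\alpha$ this integral decides singularity.

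\subsection{Related models and perspectives}\leavevmode

\textit{Superprocesses.} For $(1+b)$-stable branching, the state has a density if and only if $d<\alpha/b$ \cite{Fleischmann}. The density is continuous if $d=1$ and $\alpha>1+b$, and locally unbounded otherwise \cite{MP,FMW}. These are the results closest to ours. We borrow two ideas from \cite{MP,FMW}: comparing the size of a jump with a power of the remaining time, and producing unboundedness from large late jumps. The density martingale of Section \ref{secmart} is also a standard tool there, see for instance \cite{Klenke}. Stable branching is related to the Beta-coalescents by a random time change \cite{seven}. That time change would also act on the motion, so it does not directly transfer statements at a fixed time.

\textit{Heat equation with L\'evy noise.} The exponent $2/d$ also governs the spatial regularity of this equation at a fixed time \cite{CDH,CK}. The continuity results of \cite{CDH} assume a moment of order strictly smaller than $2/d$. We need no such margin, because of an estimate on overlapping bumps (Lemma \ref{peaks}).

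\textit{Exceptional times.} Our results hold at each fixed time, hence at almost every time. If $\nu\neq0$ they cannot hold at all times, since every event creates an atom. We do not study the set of exceptional times.

\subsection{Assumptions and notations}

Throughout, $\rho_0$ is an arbitrary deterministic probability measure and $t>0$ is fixed. We set
\[
\beta:=d/\alpha\in[1/2,\infty).
\]
We write $p_\theta$ for the density with Fourier transform $e^{-\theta|\xi|^\alpha}$, and $P_\theta$ for convolution by $p_\theta$, acting on functions or measures. The space $C_b^\infty$ consists of the smooth functions that are bounded together with their derivatives, and $C_0$ of the continuous functions vanishing at infinity. For $q\in(1,\infty]$, $q'$ is the conjugate exponent. The letters $c,C$ denote positive constants that may change from line to line. Let
\[
I(\gamma):=\int_{(0,1)}r^\gamma\nu(dr),\qquad J(\theta):=\int_{[0,1)}\frac{\Lambda(dr)}{r+\theta^\beta}.
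\]
The condition for the existence of a density is
\begin{align}
\int_0^1J(\theta)\,d\theta<\infty.\label{D}
\end{align}
Integrating first in $\theta$, one sees that \eqref{D} always holds if $\beta<1$. It is equivalent to $\int_{[0,1)}\log(1/r)\Lambda(dr)<\infty$ if $\beta=1$, and to $\int_{[0,1)}r^{1/\beta-1}\Lambda(dr)<\infty$ if $\beta>1$. In the last two cases it requires $\Lambda(\{0\})=0$. We will often use that
\begin{align}
\theta^{-\beta}\Lambda([0,\theta^\beta])+\int_{r>\theta^\beta}r\,\nu(dr)\leq2J(\theta).\label{Jbound}
\end{align}
In particular, \eqref{D} implies $I(1+1/\beta)<\infty$.

\begin{ex}[Beta-coalescent]\label{exbeta}
Let $\Lambda(dr)=r^{1-a}(1-r)^{a-1}dr$ with $a\in(0,2)$. Then $I(\gamma)<\infty$ if and only if $\gamma>a$, and \eqref{D} holds if and only if $a<1+\alpha/d$. The case $a=1$ is the Bolthausen--Sznitman coalescent.
\end{ex}

\subsection{Main results and applications}

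We denote a reproduction event by $(u,r,x)$, where $u$ is its time, $r$ its size and $x$ the position of the parent (see Section \ref{secevents}). A \textit{threshold} is a Borel function $\eps:(0,t]\to[0,\infty)$ such that
\begin{align}
\int_0^t\int_{r>\eps(\theta)}r\,\nu(dr)\,d\theta<\infty.\label{threshold}
\end{align}
An event with $u<t$ is \textit{large} if $r>\eps(t-u)$. We denote the large events by $(u_i,r_i,x_i)$ and set
\[
\theta_i:=t-u_i,\qquad S_s:=-\sum_{u_i\leq s}\log(1-r_i).
\]
By \eqref{threshold}, $\sum_ir_i$ and $S_t$ are almost surely finite. The first theorem separates the large events from all the others.

\begin{theo}[Poisson representation]\label{repres}
Let $\eps$ be a threshold. For $s\leq t$, define a finite signed measure $\Sigma_s$ by
\begin{align}
\rho_s=e^{-S_s}P_s\rho_0+\sum_{u_i\leq s}r_ie^{-(S_s-S_{u_i})}P_{s-u_i}\delta_{x_i}+e^{-S_s}\Sigma_s.\label{rep}
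\end{align}
Let $t'\leq t$, $\phi\in C_b^\infty$ and $\psi_u:=P_{t'-u}\phi$. Then $Z_s:=\Sigma_s(\psi_s)$, $s\leq t'$, is a locally square-integrable martingale started from $0$, and
\begin{align}
\langle Z\rangle_s&=\int_0^se^{2S_u}\Lambda([0,\eps(t-u)])\Var_{\rho_u}(\psi_u)\,du,\label{bracket}\\
|\Delta Z_u|&\leq2e^{S_{u-}}\eps(t-u)\|\psi_u\|_\infty.\label{jumps}
\end{align}
\end{theo}

Under \eqref{dust} one may take $\eps\equiv0$, and then $\Sigma=0$. Read backward from time $t$, the weights in \eqref{rep} are in that case exactly those of \cite[Thm.~2.8]{V}.

For $g\in C^2([0,\infty))$, $y,w\geq0$ and $r\in(0,1)$, let
\[
\mathcal{D}_rg(y,w):=r^{-2}\big[g(y+r(w-y))-g(y)-r(w-y)g'(y)\big],
\]
and let $\mathcal{D}_0g(y,w):=\frac12g''(y)(w-y)^2$.

\begin{theo}[Pseudo-generator formula]\label{pseudo}
Assume that $\int_0^t\nu((\eps(\theta),1))d\theta<\infty$, and let $\tau$ be the time of the first large event ($\tau=\infty$ if there is none). Let $\psi$ be as in Theorem \ref{repres}, with $\phi\geq0$, and let $Y_s:=\rho_s(\psi_s)$. Set $\hat Y_s:=Y_s$ for $s<\tau$ and $\hat Y_s:=Y_{\tau-}$ for $s\geq\tau$. Then, for $g\in C^2([0,\infty))$ and $s\leq t'$,
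\[
\E[g(\hat Y_s)]=g(Y_0)+\E\int_0^{s\wedge\tau}\!\!\int_{[0,\eps(t-u)]}\int_{\R^d}\mathcal{D}_rg(Y_u,\psi_u(x))\,\rho_u(dx)\Lambda(dr)\,du.
\]
\end{theo}

When $\eps\equiv1$ there is no large event and $\hat Y=Y$. These two statements are our tools. The next three theorems are the main results.

\begin{theo}[Existence of the density]\label{thdensity}
If \eqref{D} holds, then $\rho_t$ is almost surely absolutely continuous with respect to the Lebesgue measure. If \eqref{D} fails, then $\rho_t$ is almost surely singular.
\end{theo}

Under \eqref{D} we write $f_t$ for the density of $\rho_t$.

\begin{theo}[Integrability]\label{thLq}
Assume \eqref{D} and let $q\in(1,\infty]$.
\begin{itemize}
\item[(i)] If $I(q'/\beta)=\infty$ then, almost surely, $\|f_t\|_{L^q(O)}=\infty$ for every open set $O$ such that $\rho_t(O)>0$.
\item[(ii)] If $I(q'/\beta)<\infty$ and $q\neq1+1/\beta$, then $f_t\in L^q(\R^d)$ almost surely.
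\end{itemize}
\end{theo}

For $q<1+1/\beta$, the condition $I(q'/\beta)<\infty$ follows from \eqref{D}. We do not obtain a criterion at the single exponent $q=1+1/\beta$. At $q=\infty$ we prove more than boundedness.

\begin{theo}[Continuity]\label{thcont}
Assume \eqref{D}. If $\int_{(0,1)}r^{\alpha/d}\nu(dr)<\infty$, then $f_t$ almost surely has a version in $C_0$. Otherwise, almost surely, $f_t$ is essentially unbounded on every open set of positive $\rho_t$-measure.
\end{theo}

\begin{cor}[Brownian mutation]\label{corbm}
For $\alpha=2$, the state $\rho_t$ is classified by Table \ref{tab}. Where the first condition fails, it is almost surely singular. Where only the second fails, its density is almost surely unbounded on every open set of positive mass.
\end{cor}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & density & continuous density\\
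\hline
$d=1$ & always & always\\
\hline
$d=2$ & $\int\log(1/r)\Lambda(dr)<\infty$ & $\int r^{-1}\Lambda(dr)<\infty$ (dust)\\
\hline
$d\geq3$ & $\int r^{2/d-1}\Lambda(dr)<\infty$ & $\int r^{2/d-2}\Lambda(dr)<\infty$\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions for Brownian mutation. The integrals are over $[0,1)$.}\label{tab}
\end{table}

\begin{remark}[Beta-coalescent]
In Example \ref{exbeta}, there is a density if and only if $a<1+\alpha/d$, and a continuous one if and only if $a<\alpha/d$. For $a=1+b>1$ these are the conditions known for $(1+b)$-stable branching. In the Bolthausen--Sznitman case with Brownian mutation, there is a density in every dimension. For $d=2$ it is unbounded but belongs to $L^q$ for all finite $q$. For $d\geq3$ it belongs to $L^q$ exactly when $q<d/(d-2)$.
\end{remark}

\begin{remark}[The plane]
Let $d=\alpha=2$ and assume \eqref{dust}. Then \eqref{rep} with $\eps\equiv0$ writes $f_t$ as a series of bumps. Their heights are summable if and only if $\int r^{-1}\log(1/r)\Lambda(dr)<\infty$, so normal convergence does not give Theorem \ref{thcont}. For $\Lambda(dr)=\log^{-a}(e/r)dr$, the density is continuous when $a>1$, while the heights are summable only when $a>2$.
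\end{remark}

Section \ref{secframe} sets up the Poisson framework. Section \ref{secreg} proves Theorems \ref{thdensity}, \ref{thLq} and \ref{thcont} and Corollary \ref{corbm}, admitting Theorems \ref{repres} and \ref{pseudo}. These two are proved in Section \ref{secrep}. Appendix \ref{appmoment} contains a martingale inequality.

\section{The Poisson framework}\label{secframe}

\subsection{Reproduction events}\label{secevents}

The martingale problem for \eqref{generator} is well posed and has a c\`adl\`ag strong Markov solution, see \cite{DK} and also \cite{HZ}. We use its standard semimartingale form, which comes from identifying the characteristics as in \cite[Thm.~II.2.42]{JS}.

On a filtered probability space satisfying the usual conditions, there is an integer-valued random measure $N(du,dr,dx)$ on $(0,\infty)\times(0,1)\times\R^d$ with compensator $du\,\nu(dr)\,\rho_{u-}(dx)$. Its atoms are the \textit{events}, and they occur at distinct times. The process jumps only at events, and at $(u,r,x)$ we have $\rho_u=(1-r)\rho_{u-}+r\delta_x$. Let $\tilde N$ be the compensated measure. For $\phi\in C_b^\infty$, $\psi_u=P_{t'-u}\phi$ and $s\leq t'$,
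\begin{align}
\rho_s(\psi_s)=\rho_0(\psi_0)+B_s+\int_{(0,s]\times(0,1)\times\R^d}r\big(\psi_u(x)-\rho_{u-}(\psi_u)\big)\tilde N(du,dr,dx),\label{sde}
\end{align}
where $B$ is a continuous martingale with $\langle B\rangle_s=\Lambda(\{0\})\int_0^s\Var_{\rho_u}(\psi_u)du$.

In particular, the pairs $(u,r)$ form a Poisson measure with intensity $du\,\nu(dr)$, we have $\rho_t=\rho_{t-}$ almost surely, and $\E[\rho_t|\mathcal{F}_s]=P_{t-s}\rho_s$.

\subsection{From the process to a density martingale}\label{secmart}

The function $p_1$ belongs to $C_b^\infty$ and is radially non-increasing. Moreover,
\begin{align}
p_\theta(x)=\theta^{-\beta}p_1(\theta^{-1/\alpha}x),\qquad0<p_1(x)\leq C(1+|x|)^{-d-\alpha}.\label{kernel}
\end{align}
Hence $p_{\theta'}\leq2^\beta p_\theta$ whenever $\theta/2\leq\theta'\leq\theta$. For $s<t$ we set
\[
M_s:=p_{t-s}*\rho_s.
\]
This is a probability density, bounded by $p_1(0)(t-s)^{-\beta}$. The translates of $p_\theta$ are uniformly bounded and uniformly Lipschitz, so $s\mapsto M_s$ is c\`adl\`ag in $C_0$ on $[0,t)$. Since $\rho_{t-}=\rho_t$, we have almost surely
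\begin{align}
\int\phi(z)M_s(z)\,dz\underset{s\uparrow t}{\longrightarrow}\rho_t(\phi)\quad\text{for all }\phi\in C_c(\R^d).\label{weak}
\end{align}
Fix $z$ and $t'<t$. The choice $\phi=p_{t-t'}(z-\cdot)$ gives $\psi_u=p_{t-u}(z-\cdot)$ and $\rho_u(\psi_u)=M_u(z)$. Thus $M_s(z)$ is a non-negative martingale on $[0,t)$, and Theorem \ref{pseudo} applies to it.

\section{Regularity at a fixed time}\label{secreg}

We first collect the estimates that follow from each of the two tools, and combine them in Section \ref{secccl}.

\subsection{Bounds based on Theorem \ref{pseudo}}

The first two lemmas use the concave function $g(y)=y/(m+y)$, where $m>0$. For all $r\in[0,1)$, a direct computation gives
\begin{align}
-\mathcal{D}_rg(y,w)=\frac{m(w-y)^2}{(m+y)^2\,(m+(1-r)y+rw)}.\label{Dg}
\end{align}
With $Y$ and $\psi$ as in Theorem \ref{pseudo}, we write
\[
\Gamma_u:=-\iint\mathcal{D}_rg(Y_u,\psi_u(x))\rho_u(dx)\Lambda(dr)\geq0.
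\]

\begin{lemma}\label{degenerate}
If \eqref{D} fails then, for every $z\in\R^d$, $M_s(z)\to0$ almost surely as $s\uparrow t$.
\end{lemma}

\begin{proof}
Take $m=1$, $Y_s=M_s(z)$ and $\psi_s=p_\theta(z-\cdot)$, where $\theta=t-s$. Since $0\leq g\leq1$, Theorem \ref{pseudo} with $\eps\equiv1$ yields
\begin{align}
\int_0^t\E[\Gamma_s]\,ds\leq1.\label{budget}
\end{align}
The martingale $Y$ has a finite limit at $t$. Suppose that this limit is positive with positive probability. Then there is $a\in(0,1)$ such that $\P(a<Y_s<1/a)\geq2a$ for all $s$ close to $t$.

Let $A_s$ be the ball with center $z$ and radius $b\theta^{1/\alpha}$. For $s\geq t/2$, the density of $\E[\rho_s]$ is at most $p_{t/2}(0)$. Therefore
\[
\E\int_{A_s^c}\psi_s\,d\rho_s\leq p_{t/2}(0)\int_{|y|\geq b}p_1(y)\,dy\leq a^2/2,
\]
once $b$ is fixed large enough. By Markov's inequality, for $s$ close to $t$, we have with probability at least $a$ that
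\begin{align}
Y_s<1/a\quad\text{and}\quad\int_{A_s}\psi_s\,d\rho_s\geq a/2.\label{goodevent}
\end{align}
On $A_s$ we have $c\theta^{-\beta}\leq\psi_s\leq C\theta^{-\beta}$. For small $\theta$, on the event \eqref{goodevent}, it follows that $\psi_s\geq2Y_s$ on $A_s$. By \eqref{Dg}, on that event,
\[
\Gamma_s\geq c\int\frac{\theta^{-\beta}}{1+r\theta^{-\beta}}\Lambda(dr)\int_{A_s}\psi_s\,d\rho_s\geq c\,J(\theta).
\]
Thus $\E[\Gamma_s]\geq cJ(t-s)$ for $s$ close to $t$. Since $J$ is not integrable at $0$, this contradicts \eqref{budget}.
\end{proof}

The second lemma says that, under \eqref{D}, a mass of order at least $\theta^\beta$ has a fair chance to last for a time $\theta$.

\begin{lemma}\label{survival}
Assume \eqref{D}. There is $\theta_*>0$ with the following property. Let $\theta\leq\theta_*$ and $m\geq\theta^\beta$, and let $\phi\in C_b^\infty$ take values in $[0,1]$. For every initial state such that $\rho_0(P_\theta\phi)\geq m$, we have $\P(\rho_\theta(\phi)\geq m/2)\geq1/8$.
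\end{lemma}

\begin{proof}
We apply Theorem \ref{pseudo} with $t=t'=\theta$ and $\eps\equiv1$. Note that $m\leq1$ and $0\leq\psi_u\leq1$. If $w\leq y$, then \eqref{Dg} is at most $1$. If $0<w-y\leq1$, then
\[
\frac{(w-y)^2}{m+r(w-y)}\leq\frac{w}{m+r},
\]
so \eqref{Dg} is at most $mw(m+y)^{-2}(m+r)^{-1}$. Using $\int\psi_ud\rho_u=Y_u$, $mY_u\leq(m+Y_u)^2$ and $m+r\leq2$, we get
\[
\Gamma_u\leq\int\Big(1+\frac1{m+r}\Big)\Lambda(dr)\leq3J(\theta).
\]
As $J$ is non-increasing and integrable at $0$, we can choose $\theta_*$ such that $3\theta J(\theta)\leq1/12$ for $\theta\leq\theta_*$. Since $g(Y_0)\geq1/2$, this gives $\E[g(Y_\theta)]\geq5/12$. On the other hand, $g(m/2)=1/3$ and $g\leq1$, so $\E[g(Y_\theta)]\leq\frac13+\frac23\P(Y_\theta\geq m/2)$. The claim follows.
\end{proof}

A convex function gives a bound in $L^q$ up to the first large event.

\begin{lemma}\label{Lqbound}
Assume \eqref{D} and $t\leq1$. Let $q\in(1,\infty)\setminus\{1+1/\beta\}$ be such that $I(q'/\beta)<\infty$, and take $\eps(\theta)=\theta^{\beta/q'}$. Then $\liminf_{s\uparrow t}\|M_s\|_q<\infty$ almost surely on $\{\tau=\infty\}$.
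\end{lemma}

\begin{proof}
The expected number of large events is at most $I(q'/\beta)$, so Theorem \ref{pseudo} applies. We take $g(y)=(1+y)^q-1-qy\geq0$ and note that
\begin{align}
y^q\leq(1+y)^{q-1}y\leq g(y)+qy.\label{gcompare}
\end{align}
Fix $z$ and $u<t$. Write $\theta=t-u$, $y=M_u(z)$ and $\Delta=r(\psi_u(x)-y)$. Then
\[
|\Delta|\leq Cr\theta^{-\beta},\qquad\int|\Delta|\,\rho_u(dx)\leq2ry,\qquad\int\Delta^2\rho_u(dx)\leq Cr^2\theta^{-\beta}y.
\]
With $v=\Delta/(1+y)\geq-1$, we have $r^2\mathcal{D}_rg(y,\psi_u(x))=(1+y)^q[(1+v)^q-1-qv]$.

If $r\leq\theta^\beta$, then $v$ is bounded and the bracket is at most $Cv^2$. Hence
\[
\int\mathcal{D}_rg(y,\psi_u(x))\,\rho_u(dx)\leq C\theta^{-\beta}(1+y)^{q-2}y,
\]
and this also holds for $r=0$. If $r>\theta^\beta$, we bound the bracket by $C(|v|+|v|^q)$ and obtain
\[
r^2\int\mathcal{D}_rg(y,\psi_u(x))\,\rho_u(dx)\leq Cr(1+y)^{q-1}y+Cr^q\theta^{-\beta(q-1)}y.
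\]
By \eqref{Jbound} and \eqref{gcompare}, the integrand in time of Theorem \ref{pseudo} is therefore at most $\omega(\theta)(g(y)+y)$, where
\[
\omega(\theta):=CJ(\theta)+C\theta^{-\beta(q-1)}\int_{\theta^\beta<r\leq\theta^{\beta/q'}}r^q\nu(dr).
\]
By Fubini's theorem, the integral of the last term over $\theta\in(0,1)$ is at most $CI(q'/\beta)$ if $\beta(q-1)>1$, and at most $CI(1+1/\beta)$ if $\beta(q-1)<1$. So $\omega$ is integrable.

Let $\hat M$ be $M$ stopped just before $\tau$, and let $\Phi(s):=\E\int g(\hat M_s(z))dz$. Since $\hat M_s$ is a probability density bounded by $C(t-s)^{-\beta}$, the function $\Phi$ is locally bounded on $[0,t)$. Integrating Theorem \ref{pseudo} in $z$ gives
\[
\Phi(s)\leq\Phi(0)+\int_0^s\omega(t-u)(\Phi(u)+1)\,du.
\]
By Gronwall's lemma $\Phi$ is bounded on $[0,t)$. We conclude with \eqref{gcompare} and Fatou's lemma.
\end{proof}

\subsection{Bounds based on Theorem \ref{repres}}\label{secbounds}

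We begin with the threshold $\theta^\beta$, for which the remainder is square integrable.

\begin{lemma}\label{fourier}
Assume \eqref{D}. Then $\eps(\theta)=\theta^\beta$ is a threshold, and $\Sigma_t$ almost surely has a density in $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Condition \eqref{threshold} follows from \eqref{Jbound}. Apply Theorem \ref{repres} with $t'=t$ to $\phi(x)=\cos(\xi\cdot x)$ and to $\phi(x)=\sin(\xi\cdot x)$. In both cases $\psi_u=e^{-(t-u)|\xi|^\alpha}\phi$. Stopping when $S$ exceeds $L$, we find that the Fourier transform of $\Sigma_t$ satisfies
\[
\E\big[|\widehat{\Sigma}_t(\xi)|^2\1_{S_t\leq L}\big]\leq e^{2L}\int_0^t\Lambda([0,\theta^\beta])\,e^{-2\theta|\xi|^\alpha}d\theta.
\]
The integral of the right-hand side in $\xi$ equals $Ce^{2L}\int_0^t\theta^{-\beta}\Lambda([0,\theta^\beta])d\theta$, which is finite by \eqref{Jbound}. Since $L$ is arbitrary, $\widehat\Sigma_t\in L^2$ almost surely.
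\end{proof}

For continuity we lower the threshold slightly. The remainder then converges at a geometric rate, while the large events are still sparse. In the rest of this subsection we assume \eqref{D}, $\kappa:=I(1/\beta)<\infty$ and $t\leq1$. We fix $\eta\in(0,1/100]$, with $\eta\leq1-\beta$ if $\beta<1$, and take
\[
\eps(\theta):=\theta^{\beta+\eta}.
\]
The integral in \eqref{threshold} is at most $I(1+1/(\beta+\eta))$. This is at most $\kappa$, because $1/\beta-1/(\beta+\eta)\leq4\eta\leq1$. So $\eps$ is a threshold. For $\theta\leq1$ we have
\begin{align}
\nu((\eps(\theta),1))\leq\kappa\,\theta^{-1-1/50},\qquad\Lambda([0,\eps(\theta)])\leq C\theta^{\beta-1+\eta}.\label{tails}
\end{align}
The first bound is Markov's inequality, as $\eta/\beta\leq1/50$. The second is trivial if $\beta<1$. If $\beta\geq1$, then $\Lambda(\{0\})=0$ by \eqref{D}, so $\Lambda([0,\theta^\beta])\leq\kappa\theta^{2\beta-1}$, which is enough.

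Convolving \eqref{rep} with $p_{t-s}$ gives, for $s<t$,
\begin{align}
M_s=e^{-S_s}\Big(M_0+\sum_{u_i\leq s}r_ie^{S_{u_i}}p_{\theta_i}(\cdot-x_i)+G_s\Big),\qquad G_s:=p_{t-s}*\Sigma_s.\label{decomp}
\end{align}
For $K,L\geq1$ we define the stopping time
\[
T:=t\wedge\inf\{s\in[0,t):\ \|M_s\|_\infty>K\text{ or }S_s>L\}.
\]
The plan is to bound the terms of \eqref{decomp} up to time $T$ by quantities that grow sublinearly in $K$. Below, constants may depend on $L$ but not on $K$. Let $\delta_k:=t2^{-k}$ and $s_k:=t-\delta_k$ for $k\geq0$, and let
\[
D_k:=\sup_{s\in[s_k,s_{k+1}]}\|G_{s\wedge T}-G_{s_k\wedge T}\|_\infty.
\]

\begin{lemma}\label{remainder}
We have $\E[\sum_{k\geq0}D_k]\leq C\sqrt K$.
\end{lemma}

\begin{proof}
Fix $k$. For $u\leq s_{k+1}$, let $G'_u:=p_{s_{k+2}-u}*\Sigma_u$, so that $G_u=p_{\delta_{k+2}}*G'_u$. For $s\in[s_k,s_{k+1}]$, let $Z_s:=G'_{s\wedge T}-G'_{s_k\wedge T}$. For each $z$, Theorem \ref{repres} with $t'=s_{k+1}$ shows that $Z(z)$ is a local martingale. The corresponding test function is $\psi_u=p_{s_{k+2}-u}(z-\cdot)$.

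For $u\in[s_k,s_{k+1}]$ we have $t-u\in[\delta_k/2,\delta_k]$ and $s_{k+2}-u\in[(t-u)/2,t-u]$. Hence $\psi_u\leq2^\beta p_{t-u}(z-\cdot)\leq C\delta_k^{-\beta}$, and $\Var_{\rho_u}(\psi_u)\leq C\delta_k^{-\beta}M_u(z)$. By \eqref{jumps}, the jumps of $Z(z)$ are at most $C\delta_k^\eta$. By \eqref{bracket} and \eqref{tails}, its total bracket $Q(z)$ satisfies
\[
Q(z)\leq C\delta_k^{\eta-1}\int_{s_k}^{s_{k+1}}M_u(z)\1_{u<T}\,du.
\]
Therefore $Q(z)\leq CK\delta_k^\eta$ and $\int Q(z)dz\leq C\delta_k^\eta$. Lemma \ref{moment} with $\gamma:=4\beta/\eta$ gives
\[
\int\E\big[\sup_s|Z_s(z)|^\gamma\big]dz\leq C\delta_k^\eta\big((K\delta_k^\eta)^{\gamma/2-1}+\delta_k^{\eta(\gamma-2)}\big)\leq CK^{\gamma/2}\delta_k^{2\beta}.
\]
By Jensen's inequality, $\|p_{\delta_{k+2}}*Z_s\|_\infty^\gamma\leq C\delta_k^{-\beta}\|Z_s\|_\gamma^\gamma$. Thus $\E[D_k^\gamma]\leq CK^{\gamma/2}\delta_k^\beta$, and so $\E[D_k]\leq C\sqrt K\delta_k^{\eta/4}$. It remains to sum over $k$.
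\end{proof}

We turn to the bumps, whose heights are of order $h_i:=r_i\theta_i^{-\beta}$. By \eqref{tails},
\[
W:=\sum_i\theta_i^{1/32}
\]
has finite expectation. The large events can therefore only accumulate at $t$, and we index them so that $u_1<u_2<\cdots$. For $a>0$, the expected number of indices with $h_i>a$ is at most $\kappa a^{-1/\beta}$. Hence $\sup_{i\geq n}h_i\to0$ and $H:=1\vee\sup_ih_i<\infty$ almost surely. Neither $W$ nor $H$ depends on $K$.

The heights need not be summable. However, a bump that meets an earlier one has height at most a power of the width of that earlier bump, up to a random constant, and those powers are summable.

\begin{lemma}\label{peaks}
There is a random variable $V\geq0$ with $\E[V]\leq CK$ such that, for all $n\geq1$,
\[
\Big\|\sum_{i\geq n,\ u_i\leq T}r_ip_{\theta_i}(\cdot-x_i)\Big\|_\infty\leq C\sup_{i\geq n}h_i+CH(1+V^{1/4})\sum_{i\geq n}\theta_i^{1/32}.
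\]
\end{lemma}

\begin{proof}
Let $\ell_i:=\theta_i^{1/(2\alpha)}$ and
\[
V:=\sum_{i<j}\theta_i^{-1/8}(h_j\wedge1)^4\,\1_{|x_j-x_i|\leq2\ell_i}\1_{u_j\leq T}.
\]

\textit{Step 1: the expectation of $V$.} Let $u_i<u<T$. Since $(t-u)^{1/\alpha}\leq\ell_i$,
\[
CK\ell_i^d\geq\int_{|z-x_i|\leq3\ell_i}M_u(z)\,dz\geq\rho_u(\{x:|x-x_i|\leq2\ell_i\})\int_{|y|\leq1}p_1(y)\,dy.
\]
As $\ell_i^d=\theta_i^{\beta/2}\leq\theta_i^{1/4}$, the ball on the right has mass at most $CK\theta_i^{1/4}$. Next, since $4\beta\geq2$,
\[
\int_{(0,1)}\int_0^\infty(r\theta^{-\beta}\wedge1)^4\,d\theta\,\nu(dr)\leq2\kappa.
\]
The sum over $j$ in $V$ is an integral against $N$ of a predictable function. The compensation formula therefore yields $\E[V]\leq CK\,\E[\sum_i\theta_i^{1/8}]\leq CK\,\E[W]$.

\textit{Step 2: the bumps that cover a given point.} By \eqref{kernel},
\[
r_ip_{\theta_i}(z-x_i)\leq Ch_i\big(\1_{|z-x_i|\leq\ell_i}+\theta_i^{1/2}\big).
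\]
The terms $Ch_i\theta_i^{1/2}$, $i\geq n$, sum to at most $CH\sum_{i\geq n}\theta_i^{1/32}$. Fix $z$ and list the indices $i\geq n$ such that $u_i\leq T$ and $|z-x_i|\leq\ell_i$. The first of them has height at most $\sup_{i\geq n}h_i$. If $i<j$ are consecutive in this list, then $|x_j-x_i|\leq\ell_i+\ell_j\leq2\ell_i$, so the pair $(i,j)$ appears in $V$. Hence
\[
h_j\leq H(h_j\wedge1)\leq HV^{1/4}\theta_i^{1/32}.
\]
Each $i$ has at most one successor in the list. Summing gives the stated bound, which does not depend on $z$.
\end{proof}

\subsection{Conclusion: proof of the main results}\label{secccl}

\begin{proof}[Proof of Theorem \ref{thdensity}]
Assume \eqref{D} and use \eqref{rep} at $s=t$, with $\eps(\theta)=\theta^\beta$. The first two terms are absolutely continuous because all $u_i<t$. So is the third, by Lemma \ref{fourier}.

Assume now that \eqref{D} fails. Let $B(z,a)$ be the open ball with center $z$ and radius $a$, and let
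\[
f(z):=\liminf_{n\to\infty}\frac{\rho_t(B(z,1/n))}{|B(z,1/n)|}.
\]
By Lebesgue's differentiation theorem, $f$ is a density of the absolutely continuous part of $\rho_t$. The measure $\E[\rho_t|\mathcal{F}_s]$ has the continuous density $M_s$, so Fatou's lemma gives $\E[f(z)|\mathcal{F}_s]\leq M_s(z)$. By Jensen's inequality, $\E[f(z)\wedge1]\leq\E[M_s(z)\wedge1]$. This tends to $0$ as $s\uparrow t$, by Lemma \ref{degenerate}. By Fubini's theorem, almost surely, $f=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLq}]
\textit{Part (i).} Fix $U=B(z,a)$, $U'=B(z,2a)$ and $K\geq1$. Let $v_d$ be the volume of the unit ball and
\[
E:=\big\{\|f_t\|_{L^q(U')}\geq K/(2v_d^{1/q'})\big\}.
\]
It suffices to show that $E$ holds almost surely on $\{\rho_t(U)>0\}$, since we can then let $z$, $a$ and $K$ range over rational values.

Choose a non-zero smooth function $\phi_0$ with values in $[0,1]$, supported in the unit ball, and let $c_0:=P_1\phi_0(0)>0$. Call an event $(u,r,x)$ with $u<t$ \textit{tall} if $x\in U$ and $c_0r\geq K(t-u)^{\beta/q'}$. Tall events can only accumulate at $t$. They occur at rate $\rho_u(U)\,\nu(\{r:c_0r\geq K(t-u)^{\beta/q'}\})$. Since $I(q'/\beta)=\infty$, the second factor is not integrable at $u=t$. On $\{\rho_t(U)>0\}$ we have $\liminf_{u\uparrow t}\rho_u(U)>0$, so the compensator of the number of tall events diverges at $t$. This compensator, stopped at the $n$th tall event, has expectation at most $n$. Hence there are almost surely infinitely many tall events on $\{\rho_t(U)>0\}$.

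Let $\tau_n$ be the time of the $n$th tall event, with $\tau_n=t$ if there is none, and let $(r,x)$ be its size and position. Set $\theta:=t-\tau_n$, and suppose that $0<\theta\leq\theta_*\wedge1\wedge a^\alpha$. Let
\[
m:=K\theta^{\beta/q'}\geq\theta^\beta,\qquad\phi(y):=\phi_0(\theta^{-1/\alpha}(y-x)).
\]
Since $\rho_{\tau_n}\geq r\delta_x$, scaling gives $\rho_{\tau_n}(P_\theta\phi)\geq c_0r\geq m$. By the strong Markov property and Lemma \ref{survival}, $\rho_t(\phi)\geq m/2$ with conditional probability at least $1/8$. In that case the ball $B(x,\theta^{1/\alpha})\subset U'$, which has volume $v_d\theta^\beta$, has mass at least $m/2$. Then $E$ holds, by H\"older's inequality.

Thus, almost surely on $\{\rho_t(U)>0\}$, we have $\tau_n\uparrow t$ and $\P(E|\mathcal{F}_{\tau_n})\geq1/8$ for all large $n$. Since $\rho_t=\rho_{t-}$, the event $E$ belongs to $\mathcal{F}_{t-}$. The c\`adl\`ag martingale $\P(E|\mathcal{F}_s)$ therefore converges to $\1_E$ as $s\uparrow t$. So $\1_E=1$ almost surely on $\{\rho_t(U)>0\}$.

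\textit{Part (ii).} The case $q=\infty$ is contained in the first claim of Theorem \ref{thcont}, whose proof below does not use the present theorem. Let $q<\infty$ and suppose first that $t\leq1$. By Lemma \ref{Lqbound} and \eqref{weak}, on $\{\tau=\infty\}$ there is a finite random constant $c$ such that $|\rho_t(\phi)|\leq c\|\phi\|_{q'}$ for all $\phi\in C_c(\R^d)$. This means that $f_t\in L^q$. Hence, for every initial state,
\[
\P(f_t\notin L^q)\leq\P(\tau<\infty)\leq\int(t\wedge r^{q'/\beta})\,\nu(dr).
\]
For general $t$, the Markov property at time $t-\delta$ bounds $\P(f_t\notin L^q)$ by $\int(\delta\wedge r^{q'/\beta})\nu(dr)$. This tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcont}]
The second claim is Theorem \ref{thLq}(i) with $q=\infty$. For the first, we may assume $t\leq1$ by the Markov property, and we use the setting of Section \ref{secbounds}. By \eqref{decomp} and Lemma \ref{peaks}, for all $s\leq T$ with $s<t$,
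\[
\|M_s\|_\infty\leq\|M_0\|_\infty+CH\big(1+(1+V^{1/4})W\big)+\sum_kD_k.
\]
Fix $L$. By Lemmas \ref{remainder} and \ref{peaks}, the right-hand side divided by $K$ tends to $0$ in probability as $K\to\infty$. On $\{T<t,\ S_t\leq L\}$, right-continuity gives $\|M_T\|_\infty\geq K$. Therefore
\begin{align}
\limsup_{K\to\infty}\P(T<t)\leq\P(S_t>L).\label{bootstrap}
\end{align}
On $\{T=t\}$, the process $G_s$ converges uniformly as $s\uparrow t$, since $\sum_kD_k<\infty$. The series in \eqref{decomp} also converges uniformly, because the bound of Lemma \ref{peaks} tends to $0$ as $n\to\infty$ and $e^{S_{u_i}}\leq e^{S_t}$. So $M_s$ converges in $C_0$ almost surely on $\{T=t\}$. Letting $K\to\infty$ and then $L\to\infty$ in \eqref{bootstrap}, we see that this convergence holds almost surely. By \eqref{weak}, the limit is a density of $\rho_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbm}]
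Here $\beta=d/2$. If $d=1$, then \eqref{D} holds and $I(1/\beta)=\Lambda((0,1))<\infty$. If $d\geq2$, the first column of Table \ref{tab} is \eqref{D}. The second column says that $\Lambda(\{0\})=0$ and $I(1/\beta)<\infty$, and it implies the first. We conclude by Theorems \ref{thdensity} and \ref{thcont}.
\end{proof}

\section{Stochastic integral representations}\label{secrep}

Let $Y_s=\rho_s(\psi_s)$. We split the stochastic integral in \eqref{sde} according to whether the event is large. Its integrand has mean zero under $\rho_{u-}(dx)$. By \eqref{threshold}, it is also absolutely integrable over the region of large events. On that region we may therefore replace $\tilde N$ by $N$, which gives
\begin{align}
Y_s=Y_0+R_s+\sum_{u_i\leq s}r_i\big(\psi_{u_i}(x_i)-Y_{u_i-}\big).\label{split}
\end{align}
Here $R$ is the sum of $B$ and of the compensated integral over $\{r\leq\eps(t-u)\}$. It is a square-integrable martingale that does not jump at the times $u_i$. Since $r^2\nu(dr)=\Lambda(dr)$ on $(0,1)$,
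\begin{align}
\langle R\rangle_s=\int_0^s\Lambda([0,\eps(t-u)])\Var_{\rho_u}(\psi_u)\,du,\qquad|\Delta R_u|\leq2\eps(t-u)\|\psi_u\|_\infty.\label{Rbounds}
\end{align}

\begin{proof}[Proof of Theorem \ref{repres}]
The process $e^S$ is increasing and moves only by its jumps at the times $u_i$. Integration by parts and \eqref{split} give
\[
e^{S_s}Y_s=Y_0+\int_0^se^{S_{u-}}dR_u+\sum_{u_i\leq s}\big(e^{S_{u_i}}Y_{u_i}-e^{S_{u_i-}}Y_{u_i-}\big).
\]
We have $Y_{u_i}=(1-r_i)Y_{u_i-}+r_i\psi_{u_i}(x_i)$ and $(1-r_i)e^{S_{u_i}}=e^{S_{u_i-}}$. So the $i$th term of the sum equals $r_ie^{S_{u_i}}\psi_{u_i}(x_i)$. By the semigroup property, $\psi_{u_i}(x_i)=(P_{s-u_i}\delta_{x_i})(\psi_s)$ and $Y_0=(P_s\rho_0)(\psi_s)$. Comparing with \eqref{rep}, we obtain
\[
\Sigma_s(\psi_s)=\int_0^se^{S_{u-}}dR_u.
\]
The theorem now follows from \eqref{Rbounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
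The assumption implies \eqref{threshold}. By \eqref{split}, $\hat Y_s=Y_0+R_{s\wedge\tau}$, and this martingale takes values in $[0,\|\phi\|_\infty]$. Apply It\^o's formula to $g(\hat Y)$ and take expectations. The term $\int g'(\hat Y_{u-})d\hat Y_u$ has mean zero. The continuous part $B$ gives the contribution of $r=0$. An event $(u,r,x)$ with $u\leq\tau$ that is not large contributes $r^2\mathcal{D}_rg(Y_{u-},\psi_u(x))$, which is bounded in absolute value by $Cr^2$. The compensation formula gives the contribution of $r\in(0,\eps(t-u)]$.
\end{proof}

\appendix

\section{A moment inequality}\label{appmoment}

The following is a standard case of the Burkholder--Rosenthal inequality. We include its proof for completeness.

\begin{lemma}\label{moment}
Let $\gamma>2$. Let $Z$ be a locally square-integrable martingale on a compact time interval, started from $0$, with jumps bounded by $j$ and total bracket $Q$. Then $Z^*:=\sup_s|Z_s|$ satisfies
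\[
\E[(Z^*)^\gamma]\leq C_\gamma\,\E\big[Q^{\gamma/2}+j^{\gamma-2}Q\big].
\]
\end{lemma}

\begin{proof}
By stopping, we may assume that $Z$ is bounded. By the formulas of It\^o and Taylor, $|Z_s|^\gamma$ is at most a martingale started from $0$ plus $C\int_0^s(|Z_{u-}|^{\gamma-2}+j^{\gamma-2})\,d[Z]_u$. The integrand is predictable, so $[Z]$ can be replaced by $\langle Z\rangle$ under the expectation. Doob's inequality then gives
\[
\E[(Z^*)^\gamma]\leq C\,\E\big[(Z^*)^{\gamma-2}Q+j^{\gamma-2}Q\big].
\]
By Young's inequality, $C(Z^*)^{\gamma-2}Q\leq\frac12(Z^*)^\gamma+C'Q^{\gamma/2}$, and the claim follows.
\end{proof}

\end{document}
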